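\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fold}{Fold}
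\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\rank}{rank}

\title{Moduli of Differential Modules with Fixed Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the differential modules with a given homology module $M$ up to quasi-isomorphism, over any field and without assuming finite projective dimension. We give an exact formula for the number of moduli, bound it in terms of $\Ext$ groups, and determine when the classes form a variety. This corrects and strengthens a theorem of Banks--VandeBogert. As applications, we show that outside characteristic $2$ the varieties that arise are exactly the weighted affine cones, that arbitrary singularities occur over a polynomial ring in four variables, and that eventual rigidity is decided by projective dimension on the punctured spectrum.
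\end{abstract}

\maketitle

\section{Introduction}

Forgetting the homological grading of a complex leaves a module with an endomorphism whose square is zero, that is, a \emph{differential module}. Avramov--Buchweitz--Iyengar \cite{ABI} showed that much of the theory of free complexes survives for differential modules that carry a free flag. Brown--Erman \cite{BE} then proved that every differential module is resolved by a free flag \emph{anchored on} the minimal free resolution of its homology, meaning that it is obtained from that resolution by adding maps which lower homological degree by two or more. This leads to the following problem, studied by Banks--VandeBogert in \cite{BV1,BV}.

\begin{question}\label{q:main}
Let $\calX^M_a$ be the set of quasi-isomorphism classes of degree $a$ differential modules whose homology is isomorphic to a given graded $S$-module $M$. What kind of geometric object is $\calX^M_a$, and what is its dimension?
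\end{question}

Three sequences of numbers enter the answer:
\[
t_i=\dim_\kk\Ext^i_S(M,M)_{a-ia},\qquad o_i=\dim_\kk\Ext^i_S(M,M)_{2a-ia},\qquad \gamma_i=\dim_\kk\Ext^i_S(M,M)_{-ia}.
\]
Banks--VandeBogert build flags one diagonal at a time and find that the $t_i$ count the choices and the $o_i$ count the obstructions. Their main theorem \cite[Theorems 1.6 and 3.9]{BV} asserts that, when $\kk$ is algebraically closed and $\pdim M<\infty$, the set $\calX^M_a$ is a variety with
\begin{equation}\label{eq:BV}
\sum_{i\ge2}t_i-\sum_{i\ge4}o_i\ \le\ \dim\calX^M_a\ \le\ \sum_{i\ge2}t_i,
\end{equation}
and that it is a single point if its dimension is $0$. Later, VandeBogert \cite{V} used perturbation theory to prove that anchored resolutions are unique, with no assumption on projective dimension.

The numbers $\gamma_i$, which count symmetries of the anchor, do not appear in \eqref{eq:BV}, but they cannot be left out. It is shown in \cite[Lemma 3.6]{BV} that cohomologous choices give isomorphic flags. The lower bound also needs the converse, which can fail.

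\begin{example}\label{ex:two}
Let $S=\kk[x,y]$, $M=\kk\oplus\kk(-2)$ and $a=0$. Then $t_2=1$ and there are no obstructions, so \eqref{eq:BV} predicts a curve. But rescaling one summand of $M$ identifies all nonzero elements of $\Ext^2_S(M,M)_0$, and $\calX^M_0$ has exactly two points.
\end{example}

\subsection{Example: Higher Symmetries of the Anchor}\label{subsec:point}
Automorphisms of $M$ are not the only source of identifications. Let $M=S/(x_1,x_2,x_3)$ over $S=\kk[x_1,x_2,x_3,y]$, with $a=0$ and $\operatorname{char}\kk\ne2$. Here $t_2=3$ and $t_3=1$, so \eqref{eq:BV} predicts a variety of dimension $4$. Let $\bigwedge\kk^3$ act by contraction on the Koszul complex $(K,\del)$, and let $\eps$ act on $K_n$ by $(-1)^n$. The four parameters give the differentials
\[
\del+y^2\omega\eps+y^3\theta,\qquad \omega\in\textstyle\bigwedge^2\kk^3,\quad\theta\in\bigwedge^3\kk^3 .
\]
For $v\in\kk^3$, the automorphism $1+yv\eps$ commutes with $\del$ and induces the identity on $M$. Conjugating by it replaces $\theta$ with $\theta+2v\wedge\omega$. Thus $\theta$ can be removed whenever $\omega\neq0$. We will see that $\calX^M_0$ has dimension $3$ and is not a variety.

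\subsection{Results}
We state the results for a nonzero module $M$, under the conventions of Section \ref{sec:background}. In Section \ref{sec:classify} the first two theorems are proved for general anchors. Put $T=\prod_{i\ge2}\Ext^i_S(M,M)_{a-ia}$, and give the $i$th factor weight $i-1$.

\begin{theorem}\label{thm:introClass}
Let $\kk$ be any field and let $M$ have any projective dimension. There are a weighted cone $X\subseteq T$, differential modules $D_\xi$ for $\xi\in X(\kk)$, and linear maps
\[
\Delta_{\xi,\eta}\colon\prod_{i\ge0}\Ext^i_S(M,M)_{-ia}\longrightarrow T
\]
depending polynomially on $\xi,\eta$, with the following properties. Every class in $\calX^M_a$ contains some $D_\xi$. Moreover, $D_\xi$ and $D_\eta$ are quasi-isomorphic if and only if $\ker\Delta_{\xi,\eta}$ contains an element whose $i=0$ component is an automorphism of $M$.
\end{theorem}

We define $\dim\calX^M_a$ as the least dimension of an algebraic family that contains every class. We say that $\calX^M_a$ \emph{is a variety} if it injects into a variety compatibly with families (Definition \ref{def:dim}). Our main theorem answers Question \ref{q:main}.

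\begin{theorem}\label{thm:introDim}
Assume that $\kk$ is algebraically closed and $\dim T<\infty$, as is the case when $\pdim M<\infty$. Let $X_\rho\subseteq X$ be the locus where $\Delta_{\xi,\xi}$ has rank $\rho$. Then
\[
\dim\calX^M_a=\max_\rho\,(\dim X_\rho-\rho),
\]
and for all $2\le r\le s$ we have
\[
1+\sum_{i=r}^st_i-\sum_{i\ge2r}o_i-\sum_{i=0}^{s-r}\gamma_i\ \le\ \dim\calX^M_a\ \le\ \sum_{i\ge2}t_i .
\]
The set $\calX^M_a$ is a variety if and only if $\Delta_{\xi,\xi}=0$ for all $\xi\in X(\kk)$. In that case it is $X_{\mathrm{red}}$, and its dimension is at least $\sum_{i\ge r}t_i-\sum_{i\ge 2r}o_i$ for every $r\ge2$.
\end{theorem}

The lower bound in \eqref{eq:BV} is the case $r=2$ of the last assertion. Next we show that there is no restriction on the cone $X$.

\begin{theorem}\label{thm:introReal}\leavevmode
\begin{enumerate}
\item Let $a\ne0$ and $\operatorname{char}\kk\ne2$. Every weighted affine cone of finite type occurs as $X$ for a cyclic module $M$ over an Artinian ring, in such a way that $X(\kk)\to\calX^M_a$ is bijective.
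\item Let $a\notin\{1,2,3\}$ and let $Y$ be any projective $\kk$-scheme. There is a module over $\kk[x_1,\dots,x_4]$ for which an open subscheme of $X$ maps smoothly onto $Y$. If also $a\neq0$, the fibers over the $\kk$-points of $Y$ are quasi-isomorphism classes.
\end{enumerate}
\end{theorem}

Part (2) is an instance of Murphy's law in the sense of Vakil \cite{Va}. The number four is optimal, since $X$ is an affine space when $\pdim M\le3$.

Finally, $M$ is called \emph{$a$-rigid} if $\calX^M_a$ is a point. By \cite[Theorem 1.8]{BV}, a module of finite length and finite projective dimension is $a$-rigid for $|a|\gg0$. We find all modules of finite projective dimension with this property, and we measure its failure for the others.

\begin{theorem}\label{thm:growth}
Let $S$ be standard graded over an algebraically closed field, and let $\pdim M<\infty$. Let $Z\subseteq\Proj S$ be the locus where $\pdim M_{\mathfrak p}\ge2$. If $Z=\emptyset$, then $M$ is $a$-rigid for $|a|\gg0$. If $Z\neq\emptyset$, then $M$ is $a$-rigid for $a\gg0$ and is not $a$-rigid for $a\ll0$. If $\dim Z=\delta\ge1$, there are constants $c,C>0$ such that
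\[
c\,|a|^\delta\le\dim\calX^M_a\le C\,|a|^\delta\qquad\text{for all }a\ll0 .
\]
\end{theorem}

The method behind Theorem \ref{thm:introClass} is classical. Classifying perturbations of a resolution up to conjugation goes back to Berikashvili (see \cite{Hu}) and Halperin--Stasheff \cite{HS}. Schlessinger--Stasheff \cite{SS} describe the rational homotopy types with given cohomology as a cone modulo a group, observe that the quotient is a variety when there are no infinitesimal symmetries, and ask which quotients occur. Jensen--Madsen--Su \cite{JMS} give a similar description for $A_\infty$-modules. Our normal form is that of Kuranishi \cite{Ku}, our formula for $\Delta$ is the one from the perturbation lemma, and $\max(\dim X_\rho-\rho)$ is modeled on the number of parameters of a group action \cite{Kac}. The main contributions of this paper are Theorems \ref{thm:introDim}, \ref{thm:introReal} and \ref{thm:growth}.

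Section \ref{sec:background} fixes conventions and reduces Question \ref{q:main} to a question about flags. Section \ref{sec:classify} constructs $X$ and $\Delta$ and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:applications} works out the case of linear subspaces and proves Theorems \ref{thm:introReal} and \ref{thm:growth}.

\section{Free flags and their anchors}\label{sec:background}

This section collects the definitions and the earlier results that we use. Throughout, $\kk$ is a field and $S$ is a commutative Noetherian $\mathbb N$-graded $\kk$-algebra such that $S_0$ is local with residue field $\kk$. The module $M$ is graded, finitely generated and nonzero. Varieties are reduced and of finite type, but may be reducible.

\begin{definition}
A \emph{differential module of degree $a$} is a graded $S$-module $D$, not necessarily finitely generated, with an $S$-linear endomorphism of degree $a$ whose square is zero. Its homology $H(D)$ is the kernel modulo the image. Morphisms are degree $0$ maps that commute with the differentials. Two differential modules are \emph{quasi-isomorphic} if they are joined by a chain of morphisms inducing isomorphisms on homology.
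\end{definition}

\begin{definition}
Let $(\bfF,\del)$ be a complex $F_0\leftarrow F_1\leftarrow\cdots$ of finitely generated graded free modules. A \emph{free flag anchored on $\bfF$} is a degree $a$ differential module $(\bigoplus_nF_n(na),\del+\alpha)$ with $\alpha(F_n)\subseteq\bigoplus_{j\le n-2}F_j$. The flag with $\alpha=0$ is $\Fold_a(\bfF)$. A \emph{flag morphism} is a morphism that preserves each $\bigoplus_{j\le n}F_j$. We write $\calX^\bfF_a$ for the set of flags anchored on $\bfF$ up to flag isomorphism, and call $\bfF$ \emph{$a$-rigid} if this set is a point.
\end{definition}

The endomorphism complex has terms $\End^i(\bfF)=\prod_n\Hom_S(F_n,F_{n-i})$, where the product is formed in each internal degree. Its cohomology is $\Ext_S(M,M)$ when $\bfF$ resolves $M$. For general $\bfF$ we define $t_i,o_i,\gamma_i$ using $H^i(\End\bfF)$ in place of $\Ext^i_S(M,M)$.

We assume throughout that each $H^i(\End\bfF)_j$ is finite dimensional over $\kk$, so that these numbers make sense. This is automatic if $S_0=\kk$ and $\bfF$ is either bounded or a resolution. It also holds for resolutions of finite length modules, which covers the ungraded case $S=S_0$, $a=0$. We also assume that $\bfF$ is minimal and nonzero. By Remark \ref{rem:choices}, minimality is no real restriction.

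\begin{theorem}\label{thm:cited}
Let $\bfF$ be the minimal free resolution of $M$.
\begin{enumerate}
\item \cite[Theorem 3.2]{BE} Every differential module with homology $M$ receives a quasi-isomorphism from a free flag anchored on $\bfF$.
\item \cite[Proposition 2.8]{BV} For each free flag $D$ anchored on $\bfF$, the inclusion of $F_0$ induces an isomorphism $M\cong H(D)$.
\item \cite[Theorem 1.2]{V} Every morphism between free flags anchored on resolutions is homotopic to a flag morphism.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:reduce}
If $\bfF$ is the minimal free resolution of $M$, then the natural map $\calX^\bfF_a\to\calX^M_a$ is a bijection.
\end{proposition}

\begin{proof}
The map is defined and surjective by (2) and (1). Suppose that two flags $D,D'$ anchored on $\bfF$ are quasi-isomorphic. A morphism from $D$ to an acyclic differential module is nullhomotopic, as one sees by constructing the homotopy on $F_0,F_1,\dots$ in turn. Applying this to mapping cones shows that morphisms out of $D$ lift along quasi-isomorphisms up to homotopy. Hence there is a quasi-isomorphism $g\colon D\to D'$, and by (3) we may take it to be a flag morphism. The diagonal part of $g$ is a chain endomorphism of $\bfF$, which by (2) induces an automorphism of $M$. It is invertible because $\bfF$ is minimal, so $g$ is a flag isomorphism.
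\end{proof}

\section{Classifying Anchored Free Flags}\label{sec:classify}

\subsection{Normal forms}
We begin by regrading the endomorphism complex so that morphisms, flags and obstructions lie in degrees $0$, $1$ and $2$.

\begin{definition}
For $p\in\mathbb Z$ and $w\ge0$, set
\[
\calA^{p,w}=\End^{p+w}(\bfF)_{-wa},\qquad\calA^p=\prod_{w\ge0}\calA^{p,w},\qquad d\phi=\del\phi-(-1)^p\phi\del\quad(\phi\in\calA^p).
\]
This is a DG algebra under composition, with cohomology $H^p=\prod_wH^{p,w}$. We call $w$ the \emph{weight} and write $\phi_w$ for the weight $w$ component of $\phi$. An element has \emph{order at least $w$} if its components of smaller weight vanish. A subscript $+$ denotes the part of positive weight.
\end{definition}

Let $\eps$ act on $F_n$ by $(-1)^n$. Since $\eps\del=-\del\eps$, the map $\psi\mapsto\psi\eps^w$ carries the usual differential of $\End(\bfF)_{-wa}$ to $d$. It therefore identifies $H^{p+w}(\End\bfF)_{-wa}$ with $H^{p,w}$, and it preserves products up to sign. In particular
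\[
\gamma_i=\dim H^{0,i},\qquad t_i=\dim H^{1,i-1},\qquad o_i=\dim H^{2,i-2}.
\]
Flags anchored on $\bfF$ correspond to the elements $\alpha\in\calA^1_+$ for which
\[
\Omega(\alpha):=(\del+\alpha)^2=d\alpha+\alpha^2
\]
is zero. Flag morphisms are the elements of $\calA^0$ that intertwine the differentials.

\begin{notation}
Splitting each complex of vector spaces $\calA^{\bullet,w}$, we fix a \emph{contraction}. This consists of weight preserving linear maps $\iota\colon H^p\to\calA^p$, $\pi\colon\calA^p\to H^p$ and $\sigma\colon\calA^p\to\calA^{p-1}$ such that $\iota$ selects representing cycles and
\[
\pi\iota=1,\quad\pi d=0,\quad1=\iota\pi+d\sigma+\sigma d,\quad\sigma^2=0,\quad\sigma\iota=0,\quad\pi\sigma=0 .
\]
It follows that $\sigma d\sigma=\sigma$, and that
\begin{equation}\label{eq:hodge}
\phi=\iota\pi\phi+\sigma d\phi\qquad\text{whenever }\sigma\phi=0 .
\end{equation}
\end{notation}

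\begin{construction}\label{con:cone}
Regard $T=H^1_+$ as an affine space, with finitely many coordinates of each weight. For $\xi\in T$, define $\alpha_\xi\in\calA^1_+$ and $\kappa(\xi)\in H^2$ by
\[
\alpha_\xi=\iota\xi-\sigma(\alpha_\xi^2),\qquad\kappa(\xi)=\pi(\alpha_\xi^2).
\]
The first equation has a unique solution, by induction on the weight. The component $\kappa_w$ is a weighted homogeneous polynomial map of weight $w$ with no linear term. We have $\kappa_1=0$ and $\kappa_2(\xi)=\xi_1^2$. Let $X\subseteq T$ be the subscheme $\kappa=0$. It is stable under the scaling $\lambda\cdot\xi=(\lambda^w\xi_w)_w$, and its tangent space at $0$ is $T$.

For $\xi,\eta\in T$ and $\phi\in\calA^p$, put $\tau\phi=\alpha_\eta\phi-(-1)^p\phi\alpha_\xi$. Since $\tau$ raises order, $1+\sigma\tau$ is invertible. For $h\in H^0$, define
\[
G_{\xi,\eta}h=(1+\sigma\tau)^{-1}\iota h\in\calA^0,\qquad\Delta_{\xi,\eta}h=\pi\tau G_{\xi,\eta}h\in T .
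\]
\end{construction}

The first lemma shows that $X$ accounts for all flags.

\begin{lemma}\label{lem:normal}\leavevmode
\begin{enumerate}
\item The map $\xi\mapsto\alpha_\xi$ is a bijection from $X(\kk)$ to $\{\alpha\in\calA^1_+:\Omega(\alpha)=0,\ \sigma\alpha=0\}$, with inverse $\pi$. We write $D_\xi$ for the flag with differential $\del+\alpha_\xi$.
\item Every flag $\del+\alpha$ is flag isomorphic to some $D_\xi$, where each $\xi_w$ is given by a polynomial formula in $\alpha_1,\dots,\alpha_w$.
\end{enumerate}
Both statements remain true with coefficients in any commutative $\kk$-algebra.
\end{lemma}

\begin{proof}
(1) Clearly $\sigma\alpha_\xi=0$ and $\pi\alpha_\xi=\xi$. Put $\Omega=\Omega(\alpha_\xi)$. Since $\sigma d\alpha_\xi=-\sigma(\alpha_\xi^2)$, for every $\xi\in T$ we have
\begin{equation}\label{eq:curv}
\sigma\Omega=0,\qquad\pi\Omega=\kappa(\xi).
\end{equation}
Also $d\Omega=\Omega\alpha_\xi-\alpha_\xi\Omega$, because $\Omega$ commutes with $\del+\alpha_\xi$. If $\kappa(\xi)=0$, then \eqref{eq:hodge} gives $\Omega=\sigma(\Omega\alpha_\xi-\alpha_\xi\Omega)$, so $\Omega=0$ by induction on the weight. Conversely, if $\Omega(\alpha)=0$ and $\sigma\alpha=0$, then \eqref{eq:hodge} gives $\alpha=\iota\pi\alpha-\sigma(\alpha^2)$. Thus $\alpha=\alpha_{\pi\alpha}$, and $\kappa(\pi\alpha)=0$ by \eqref{eq:curv}.

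(2) Conjugating $\del+\alpha$ by $1+u$, with $u\in\calA^{0,w}$ and $w\geq 1$, fixes the components of weight less than $w$ and replaces $\alpha_w$ by $\alpha_w-du$. For $u=\sigma\alpha_w$, the new component is killed by $\sigma$. Do this for $w=1,2,\dots$ in turn. The product of the conjugating elements stabilizes in each weight, so it defines a flag isomorphism to a flag with $\sigma\alpha=0$. Now apply (1).

Neither argument changes if each $\calA^{p,w}$ is tensored with a commutative $\kk$-algebra.
\end{proof}

We next determine which of the $D_\xi$ are isomorphic.

\begin{lemma}\label{lem:morphisms}
Let $\xi\in X(\kk)$ and $\eta\in T$.
\begin{enumerate}
\item Let $h\in\ker\Delta_{\xi,\eta}$, and suppose that either $\eta\in X(\kk)$ or $h_0$ is a unit of $H^{0,0}$. Then $\eta\in X(\kk)$ and $G_{\xi,\eta}h$ is a flag morphism $D_\xi\to D_\eta$. It is a flag isomorphism if $h_0$ is a unit.
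\item Let $\eta\in X(\kk)$, and let $g\colon D_\xi\to D_\eta$ be a flag morphism of order at least $w$. Then there is $h\in\ker\Delta_{\xi,\eta}$ of order at least $w$ such that $h_w$ is the class of the cycle $g_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $g=G_{\xi,\eta}h$ and $\Omega=\Omega(\alpha_\eta)$, and let
\[
z=dg+\tau g=(\del+\alpha_\eta)g-g(\del+\alpha_\xi).
\]
From $g=\iota h-\sigma\tau g$ we get $\sigma z=0$. Also $\pi z=\Delta_{\xi,\eta}h=0$, so $z=\sigma dz$ by \eqref{eq:hodge}. Since $(\del+\alpha_\xi)^2=0$, we have $dz+\tau z=\Omega g$.

Suppose that $z$ and $\Omega$ vanish in weights less than $w$, so that $dz_w=\Omega_wg_0$. If $\eta\in X(\kk)$, then $\Omega_w=0$. If instead $h_0$ is a unit, then $g_0=\iota h_0$ is a homotopy equivalence of the minimal complex $\bfF$, hence invertible. In this case $\Omega_w=d(z_wg_0^{-1})$ is a boundary, so $\Omega_w=d\sigma\Omega_w=0$ by \eqref{eq:curv}. Either way $z_w=\sigma dz_w=0$. By induction $z=0$ and $\Omega=0$. Finally, $g$ is invertible in $\calA^0$ if $g_0$ is.

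(2) Let $u=(1+\sigma\tau)^{-1}\sigma g\in\calA^{-1}$, which has order at least $w$. Since $u=\sigma(g-\tau u)$, we have $\sigma du=u$. Hence $g'=g-(d+\tau)u$ satisfies $\sigma g'=0$. It also satisfies $(d+\tau)g'=0$, because $(d+\tau)^2=0$. Put $h=\pi g'$. Then \eqref{eq:hodge} gives $g'=\iota h-\sigma\tau g'$, so $g'=G_{\xi,\eta}h$. Thus $\Delta_{\xi,\eta}h=-\pi dg'=0$, and $h_w=\pi(g_w-du_w)=\pi g_w$.
\end{proof}

Each term of $(\Delta_{\xi,\eta}h)_w$ is linear in $h$, has positive degree in $(\xi,\eta)$, and has total weight $w$. More precisely,
\begin{equation}\label{eq:triangular}
(\Delta_{\xi,\eta}h)_w=\eta_wh_0-h_0\xi_w+\big(\text{terms involving only those }\xi_v,\eta_v\text{ with }v<w\big).
\end{equation}
Let $\Gamma$ be the set of $h\in H^0$ for which $h_0$ is a unit. For $h\in\Gamma$ and $\xi\in T$, equation \eqref{eq:triangular} shows that $\Delta_{\xi,\eta}h=0$ has a unique solution $\eta$, which we denote by $h*\xi$. Its components are polynomials in $\xi$, $h$ and $h_0^{-1}$, and it is unchanged if $h$ is multiplied by a nonzero scalar. We neither claim nor need that $*$ is a group action.

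\begin{theorem}\label{thm:class}
The map $X(\kk)\to\calX^\bfF_a$ sending $\xi$ to $D_\xi$ is surjective. Its fiber through $\xi$ is $O_\xi:=\Gamma*\xi$.
\end{theorem}

\begin{proof}
Surjectivity is Lemma \ref{lem:normal}(2). The fiber contains $O_\xi$ by Lemma \ref{lem:morphisms}(1), and it is contained in $O_\xi$ by Lemma \ref{lem:morphisms}(2) with $w=0$.
\end{proof}

Together with Proposition \ref{prop:reduce}, this proves Theorem \ref{thm:introClass}. We refer to the sets $O_\xi$ as \emph{classes}. By \eqref{eq:triangular}, if $\xi$ has order at least $w$, then so does $h*\xi$, and
\begin{equation}\label{eq:lead}
(h*\xi)_w=h_0\xi_wh_0^{-1}.
\end{equation}
In particular $O_0=\{0\}$. This formula also gives the count in Example \ref{ex:two}.

\begin{remark}\label{rem:choices}
Up to isomorphism, $X$ does not depend on the contraction. Indeed, let $X'$ come from a second contraction, and apply the corresponding formula of Lemma \ref{lem:normal}(2) to $\alpha_\xi$. The result is a weighted homogeneous map $T\to T$ whose weight $w$ component is $\xi_w$ plus a polynomial in the lower components. This automorphism embeds $X$ in $X'$. There is likewise an embedding in the other direction, and comparing Hilbert functions shows that both are isomorphisms.

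A nonminimal anchor has the form $\bfF\oplus\mathbf C$ with $\mathbf C$ contractible. Its endomorphism complex is the direct sum of $\End(\bfF)$ and an acyclic complex. A contraction respecting this sum gives the same $X$ and $\Delta$, with normal forms $D_\xi\oplus\Fold_a(\mathbf C)$. Lemmas \ref{lem:normal} and \ref{lem:morphisms}(2) do not use minimality, so the classification is unchanged.
\end{remark}

\subsection{The Number of Moduli}
In this subsection $\kk$ is algebraically closed and $\dim T<\infty$. We identify varieties with their sets of $\kk$-points.

\begin{definition}\label{def:dim}
A \emph{family} over an affine variety $B$ is an element $\alpha\in\prod_{w\ge1}(\calA^{1,w}\otimes_\kk\kk[B])$ with $\Omega(\alpha)=0$. It induces a map $B\to\calX^\bfF_a$. We let $\dim\calX^\bfF_a$ be the least dimension of the base of a family for which this map is surjective. We say that $\calX^\bfF_a$ \emph{is a variety} if it admits an injection into a variety $Y$ such that every family induces a morphism $B\to Y$.
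\end{definition}

Choose $m\ge1$ such that $H^{1,w}=0$ for $w>m$. Then $\Delta_{\xi,\eta}h$ depends only on $h_0,\dots,h_{m-1}$. We may therefore replace $H^0$ by the finite dimensional space $\bigoplus_{w<m}H^{0,w}$. Now $\Gamma$ is an irreducible variety and $*\colon\Gamma\times X_{\rm red}\to X_{\rm red}$ is a morphism.

\begin{lemma}\label{lem:orbit}
Let $\xi\in X$ and $\rho=\rank\Delta_{\xi,\xi}$. Every fiber of $\Gamma\to O_\xi$ has dimension $\dim\Gamma-\rho$. Hence $O_\xi$ is an irreducible constructible set of dimension $\rho$.
\end{lemma}

\begin{proof}
The fiber over $\eta\in O_\xi$ is a nonempty open subset of $\ker\Delta_{\xi,\eta}$. Filter this kernel by order. By Lemma \ref{lem:morphisms}, for $w<m$ the $w$th graded piece is the space of cohomology classes $[g_w]\in H^{0,w}$, where $g$ runs over the flag morphisms $D_\xi\to D_\eta$ of order at least $w$. Choose a flag isomorphism $f\colon D_\xi\to D_\eta$. These morphisms are exactly the composites of $f$ with the flag endomorphisms of $D_\xi$ of order at least $w$. So multiplication by the unit $[f_0]$ identifies the graded pieces of $\ker\Delta_{\xi,\xi}$ with those of $\ker\Delta_{\xi,\eta}$, and the two kernels have the same dimension.
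\end{proof}

It follows that the locally closed set $X_\rho=\{\xi\in X:\rank\Delta_{\xi,\xi}=\rho\}$ is the union of the classes of dimension $\rho$. We can now prove the main result, which contains Theorem \ref{thm:introDim}.

\begin{theorem}\label{thm:main}
Assume that $\kk$ is algebraically closed and $\dim T<\infty$.
\begin{enumerate}
\item We have $\dim\calX^\bfF_a=\max(\dim X_\rho-\rho)$, where the maximum is over the nonempty $X_\rho$. In particular $\dim\calX^\bfF_a\le\sum_{i\ge2}t_i$, with equality if and only if $X=T$ and all classes are points.
\item For all $2\le r\le s$,
\[
\dim X\ge\sum_{i\ge r}t_i-\sum_{i\ge2r}o_i\qquad\text{and}\qquad\dim\calX^\bfF_a\ge1+\sum_{i=r}^st_i-\sum_{i\ge2r}o_i-\sum_{i=0}^{s-r}\gamma_i .
\]
\item The set $\calX^\bfF_a$ is a variety if and only if $\Delta_{\xi,\xi}=0$ for all $\xi\in X$. In this case $X_{\rm red}\to\calX^\bfF_a$ is a bijection, and every family induces a morphism to $X_{\rm red}$.
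\item Suppose that $H^{0,0}$ is local, for instance that $\bfF$ resolves an indecomposable module. Then $\dim\calX^\bfF_a=0$ if and only if $\bfF$ is $a$-rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal}, a family over $B$ gives a morphism $B\to X$ inducing the same map to $\calX^\bfF_a$, and every morphism $B\to X$ gives a family. So $\dim\calX^\bfF_a$ is the least dimension of a variety $B$ with a morphism $f\colon B\to X$ whose image meets every class. We need not require $B$ to be affine, since it can be cut into affine pieces. Fix such an $f$ with $\dim B$ minimal.

(1) The map $\Gamma\times f^{-1}(X_\rho)\to X_\rho$ given by $(h,b)\mapsto h*f(b)$ is surjective. By Lemma \ref{lem:orbit}, on each irreducible component of the source its nonempty fibers have dimension at least $\dim\Gamma-\rho$. Hence $\dim X_\rho\le\dim B+\rho$.

For the reverse inequality, fix $\rho$ with $X_\rho\ne\emptyset$. The affine subspaces $\Lambda\subseteq T$ of codimension $\rho$ form an irreducible variety. It has a dense open subset $\mathcal U$ on which $\dim(\Lambda\cap X_\rho)\le\dim X_\rho-\rho$. Let $Z\subseteq X_\rho$ be irreducible and locally closed, and consider
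\[
\{(\xi,\Lambda)\in Z\times\mathcal U:O_\xi\cap\Lambda\ne\emptyset\}.
\]
This set is constructible. It is dense in each $\{\xi\}\times\mathcal U$, since a general affine subspace of codimension $\rho$ meets a given constructible set of dimension $\rho$. It therefore contains a dense open subset of $Z\times\mathcal U$. Thus a single $\Lambda\in\mathcal U$ meets $O_\xi$ for all $\xi$ in a dense open subset of $Z$. By Noetherian induction, there are finitely many $\Lambda\in\mathcal U$ such that each class in $X_\rho$ meets one of the sets $\Lambda\cap X_\rho$. The disjoint union of these sets, over all $\rho$, meets every class and has dimension at most $\max(\dim X_\rho-\rho)$. This proves the formula. The maximum equals $\dim T$ exactly when the closed set $X_0$ is all of $T$.

(2) Let $X'\subseteq X$ consist of the points of order at least $r-1$. If $\xi\in T$ has order at least $r-1$, then $\kappa(\xi)$ has order at least $2r-2$. So $X'$ is cut out of an affine space of dimension $\sum_{i\ge r}t_i$ by $\sum_{i\ge2r}o_i$ equations. Since $0\in X'$, Krull's theorem gives the first inequality, with $X'$ in place of $X$.

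Let $q$ be the projection of $T$ onto the weights $r-1,\dots,s-1$. Its fibers on $X'$ have dimension at most $\sum_{i>s}t_i$, so
\[
\dim q(X')\ge\sum_{i=r}^st_i-\sum_{i\ge2r}o_i .
\]
On the other hand, $X'$ is a union of classes, so $X'=\Gamma*f(f^{-1}X')$. Let $\xi\in X'$ and $\eta=h*\xi$. Each nonzero term of \eqref{eq:triangular} involves some $\xi_v$ or $\eta_v$ with $v\ge r-1$. For $w\le s-1$ it can therefore involve $h_j$ only if $j\le s-r$. Thus $q(h*\xi)$ depends only on $\xi$ and on $(h_0,\dots,h_{s-r})$ up to a common scalar. This gives
\[
\dim q(X')\le\dim B+\sum_{i=0}^{s-r}\gamma_i-1,
\]
and the second inequality follows.

(3) If every $\Delta_{\xi,\xi}$ vanishes, then every class is a point by Lemma \ref{lem:orbit}, and we may take $Y=X_{\rm red}$. Conversely, suppose that $\calX^\bfF_a$ is a variety. Then there is a morphism $X_{\rm red}\to Y$ whose nonempty fibers are the classes. By Chevalley's semicontinuity theorem, the set of points that are isolated in their fiber is open. Since classes are irreducible, this set is $X_0$. It contains $0$, so for any $\xi\in X$ it contains $\lambda\cdot\xi$ for some $\lambda\ne0$. But $\Delta$ is weighted homogeneous, so $\Delta_{\xi,\xi}$ and $\Delta_{\lambda\cdot\xi,\lambda\cdot\xi}$ have the same rank. Hence $\xi\in X_0$.

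(4) Suppose that $\bfF$ is not $a$-rigid, and choose $\xi\in X$ with first nonzero component $\xi_w$. Every unit of $H^{0,0}$ is a scalar times a unipotent element, so it acts unipotently on $H^{1,w}$ by conjugation. By \eqref{eq:lead}, for $\lambda,\mu\in\kk^\times$ the points $\lambda\cdot\xi$ and $\mu\cdot\xi$ can lie in the same class only if $\lambda^w=\mu^w$. So there are infinitely many classes, and $\dim B>0$. The converse is clear.
\end{proof}

\section{Examples and Applications}\label{sec:applications}

We now compute $\calX^M_a$ for linear subspaces, prove the two realization theorems, and study rigidity.

\subsection{Linear subspaces}
Let $R=\kk[y_1,\dots,y_n]$ and $S=R[x_1,\dots,x_c]$ be standard graded, and let $M=S/(x_1,\dots,x_c)$. The flags below are of the Koszul type introduced in \cite{BV1}. Theorem \ref{thm:class} decides exactly when two of them are quasi-isomorphic.

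\begin{proposition}\label{prop:linear}
Write an element of $T=\bigoplus_{i\ge2}R_{i+a-ia}\otimes\bigwedge^i\kk^c$ as $(\omega,\theta)$, where $\omega$ collects the even $i$ and $\theta$ the odd $i$. Then $X$ is defined by $\omega\wedge\omega=0$. The class of $(\omega,\theta)$ consists of the points $(\omega,\theta+2v\wedge\omega)$ with $v\in\bigoplus_{i\ \mathrm{odd}}R_{i-ia}\otimes\bigwedge^i\kk^c$.
\end{proposition}

\begin{proof}
Let $\bfF$ be the Koszul complex. Contraction gives a quasi-isomorphism of DG algebras $R\otimes\bigwedge\kk^c\to\End(\bfF)$, where the source has zero differential. We use it, together with $\psi\mapsto\psi\eps^w$, to define $\iota$. The image of $\iota$ is a subalgebra killed by $\sigma$. Hence $\alpha_\xi=\iota\xi$, $\kappa(\xi)=\xi^2$ and $\Delta_{\xi,\eta}h=\eta h-h\xi$.

We have $\iota\xi=\omega\eps+\theta$ and $\iota h=b+v\eps$, with $b$ even and $v$ odd. The operator $\eps$ commutes with even elements and anticommutes with odd ones, and odd elements square to zero. So $\xi^2=\omega^2$. For $h\in\Gamma$ the element $b$ is a central unit, so we may assume that $b=1$. Then
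\[
(1+v\eps)(\omega\eps+\theta)=(\omega\eps+\theta+2v\omega)(1+v\eps),
\]
which computes $h*\xi$.
\end{proof}

\begin{example}
Let $\kk$ be algebraically closed with $\operatorname{char}\kk\ne2$. In Subsection \ref{subsec:point} we have $X=\mathbb A^4$, with $X_1=\{\omega\ne0\}$ and $X_0=\{\omega=0\}$. Theorem \ref{thm:main} shows that $\calX^M_0$ has dimension $3$ and is not a variety. The lower bound with $r=s=2$ is attained here, and also in Example \ref{ex:two}.

If instead $n=0$, $c\ge2$ and $a=2$, then $T=\bigwedge^2\kk^c$ and all classes are points. So $\calX^\kk_2$ is the affine cone over the Grassmannian $\operatorname{Gr}(2,c)$, of dimension $2c-3$.
\end{example}

\subsection{Every cone occurs}
By Theorem \ref{thm:main}(3), if $\calX^M_a$ is a variety then it is a weighted affine cone. The following converse proves Theorem \ref{thm:introReal}(1).

\begin{theorem}\label{thm:cones}
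Let $a\ne0$ and $\operatorname{char}\kk\ne2$. Let $A$ be a finitely generated commutative $\mathbb N$-graded $\kk$-algebra with $A_0=\kk$. There are an Artinian graded ring $S$ and a cyclic $S$-module $M$ such that $X\cong\Spec A$ and $X(\kk)\to\calX^M_a$ is bijective. The same holds for a suitable bounded anchor over $S$.
\end{theorem}

\begin{proof}
Present $A$ by homogeneous generators and relations of positive degree at most $N$. Introduce a coordinate $z_\mu$ for each monomial $\mu\ne1$ of degree at most $N$ in the generators. Impose the equations $z_{\mu\mu'}=z_\mu z_{\mu'}$ for $\deg\mu\mu'\le N$, together with the relations of $A$, which are now linear. This gives
\[
\Spec A\cong\{\theta\in U:L(\theta)+b(\theta,\theta)=0\}.
\]
Here $U$ and $W$ are finite dimensional vector spaces graded in degrees $1,\dots,N$, the map $L\colon U\to W$ is graded and linear, and $b\colon U\times U\to W$ is graded and bilinear. Since $2$ is invertible, we may take $b$ to be symmetric.

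Define a commutative ring $R=\kk\oplus(\kk y\oplus U)\oplus W$ by
\[
y^2=0,\qquad yu=\tfrac12L(u),\qquad uu'=b(u,u')\qquad(u,u'\in U),
\]
with $W$ annihilating $y$, $U$ and $W$. It is associative because all triple products in its maximal ideal vanish. Put $\nu=3|a|$ and $c=a+\nu>0$, so that $c$ has order $3$ modulo $\nu$. Grade $R$ by placing $y$ in degree $c$, $U_j$ in degree $c+2j\nu$, and $W_j$ in degree $2c+2j\nu$. Let
\[
S=R[x]/(x^2),\qquad\deg x=c,\qquad M=S/(y-x)\cong R .
\]
In $R[x]$ we have $x^2=(x-y)(x+y)$, and both factors are nonzerodivisors. So the minimal free resolution $\bfF$ of $M$ has $F_n=Sf_n$, with $\deg f_n=nc$ and $\del f_n=(y+(-1)^nx)f_{n-1}$.

Define $e\in\End^1(\bfF)_{-c}$ by $ef_n=f_{n-1}$. Then $\del e+e\del=2ye^2$, so $R[e]$ is a DG subalgebra of $\End(\bfF)$. It maps isomorphically onto $\Hom(\bfF,M)$. Hence $\End(\bfF)=R[e]\oplus K$ as complexes, where $K$ is the acyclic kernel of $\End(\bfF)\to\Hom(\bfF,M)$. Choose the contraction to respect this sum. The summand of $\calA$ corresponding to $R[e]$ is the DG subalgebra $\calB$ with
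\[
\calB^{p,w}=R_{pc+w\nu}\,e^{p+w}\eps^w\qquad(p+w\ge0).
\]
Reducing degrees modulo $\nu$, we find that
\[
\calB^0=\kk,\qquad\calB^1_+=\bigoplus_jU_je^{2j+1},\qquad\calB^2=\bigoplus_jW_je^{2j+2}.
\]
Each $\alpha_\xi$ lies in $\calB^1_+$, because $\calB$ contains $\iota T$ and is closed under $\sigma$ and products. Also $\sigma$ kills $\calB^1_+$, because $\calB^0_+=0$. By Lemma \ref{lem:normal}(1), $X$ is therefore the scheme of all $\alpha=\sum\theta_je^{2j+1}\in\calB^1_+$ with $\Omega(\alpha)=0$. Since
\[
\Omega(\alpha)=\sum_j\Big(L(\theta_j)+\sum_{i+i'=j}b(\theta_i,\theta_{i'})\Big)e^{2j+2},
\]
this scheme is $\Spec A$. Finally $\Gamma=\kk^\times$, and $h*\xi$ is unchanged by scaling $h$, so every class is a point.

For a bounded anchor, take the truncation $\bfF_{\le m}$ with $m\ge2N+2$ and replace $R[e]$ by $R[e]/(e^{m+1})$. The complement $K$ is now quasi-isomorphic to the complex of maps from $\bfF_{\le m}$ to a module placed in homological degree $m$, so it has no cohomology in positive degrees. We still have $H^{0,0}=\kk$, since the degree $0$ chain endomorphisms are scalars. So $K$ contributes nothing to $H^0$, $H^1$ or $H^2$, and the same argument applies.
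\end{proof}

\subsection{Arbitrary singularities in four variables}
Theorem \ref{thm:cones} uses a singular ring and a module of infinite projective dimension. We next prove Theorem \ref{thm:introReal}(2), which concerns one fixed polynomial ring. The proof draws on three known ideas: encoding quadrics in a quiver representation, as in \cite{Re}; packing many matrices into a few, as in \cite{Br}; and prescribing local cohomology by taking syzygies, as in \cite{Ho}.

\begin{theorem}\label{thm:murphy}
Let $S=\kk[x_1,\dots,x_4]$ be standard graded, let $a\notin\{1,2,3\}$, and let $Y$ be a projective $\kk$-scheme. There are an $S$-module $M$, an open subscheme $X^\circ\subseteq X$, and a smooth surjection $X^\circ\to Y$. If also $a\ne0$, then the $\kk$-points of the fiber over any $\kk$-point of $Y$ form exactly one class.
\end{theorem}

\begin{proof}
\emph{Step 1: Linear algebra.} Using a Veronese embedding, write $Y$ as a scheme-theoretic intersection of quadrics in the space of lines of a vector space $U$ of dimension $n\ge3$. Let $B$ be the space of bilinear forms $b$ on $U$ for which $u\mapsto b(u,u)$ lies in the span of these quadrics. Then $B$ contains the alternating forms, and the equations $b(u,u)=0$ for $b\in B$ define $Y$. Choose a basis $b_1,\dots,b_{m-1}$ of $B$.

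On $V=\kk\oplus B$ and $V'=U\oplus U^*$, define operators
\[
z_j(c,b)=(0,cb_j),\qquad z_j(u,\varphi)=(0,b_j(u,-))\qquad(j<m),
\]
and let $z_m$ be the projection onto the first summand. The maps $V\to V'$ that commute with all $z_j$ are the maps
\[
\phi_u(c,b)=(cu,b(u,-)),\qquad u\in U .
\]
The only endomorphisms of $V$ commuting with all $z_j$ are scalars. The same is true for $V'$. Indeed, such an endomorphism has the form $f\oplus g^*$ with $b(fu,v)=b(u,gv)$ for all $b\in B$, so $fu\wedge v=u\wedge gv$ for all $u,v$. Wedging with $u$ and using $n\ge3$ gives $u\wedge fu=0$ for all $u$. So $f$ is a scalar, and then $g$ is the same scalar.

\emph{Step 2: The module.} Let $Q$ be the graded $S$-module with $Q_0=Q_1=V^m$ and no other components. Let $x_1$ act as the identity, let $x_2$ and $x_3$ act as the upper and lower shift matrices, and let $x_4$ act as $\operatorname{diag}(z_1,\dots,z_m)$. Define $P$ from $V'$ in the same way. The two shifts generate the algebra of $m\times m$ matrices, so Step 1 gives
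\[
\Hom(Q,P)_0=\{\phi_u^{\oplus m}\}\cong U,\qquad\End(Q)_0=\End(P)_0=\kk .
\]
Let $N$ be the second syzygy in the minimal free resolution of $P$. Put $r=mn$ and
\[
M_0=Q,\qquad M_1=N,\qquad M_2=S(-4)^r,\qquad M=M_0\oplus M_1(a)\oplus M_2(2a).
\]

\emph{Step 3: The cone.} We have $H^{1,w}=\bigoplus_{p,q}\Ext^{w+1}(M_p,M_q)_{(q-p-w)a}$. Note that $\pdim N=2$ and that $\Ext^i(Q,S)=0$ for $i<4$. Composition with the syzygy class in $\Ext^2(P,N)$ gives isomorphisms $\Ext^2(N,-)\cong\Ext^4(P,-)$ and $\Ext^{i-2}(Q,P)\cong\Ext^i(Q,N)$ for $i\le3$. On modules of finite length, $\Ext^4(-,S(-4))$ is naturally the graded $\kk$-dual. Thus $H^{1,1}$ has the summands
\[
\Ext^2(Q,N)_0=U,\qquad\Ext^2(N,M_2)_0=\Hom_\kk(P_0,\kk^r).
\]
The table lists all other summands of $T$ that could be nonzero.
\[
\begin{array}{c|l|c|c}
w&\text{module}&\text{degree needed}&\text{degrees where it can be nonzero}\\\hline
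1&\Ext^2(Q,Q)&-a&[-3,-1]\\
1&\Ext^2(N,Q)=\Ext^4(P,Q)&-2a&[-5,-3]\\
1&\Ext^2(N,N)=\Ext^4(P,N)&-a&[-3,-1]\\
2&\Ext^3(Q,Q)&-2a&[-4,-2]\\
2&\Ext^3(Q,N)=\Ext^1(Q,P)&-a&[-2,0]\\
3&\Ext^4(Q,Q)&-3a&[-5,-3]\\
3&\Ext^4(Q,N)&-2a&[-3,-1]\\
3&\Ext^4(Q,M_2)&-a&[-1,0]
\end{array}
\]
To obtain the last column, recall that $P$ and $Q$ live in degrees $0,1$ and that $\Ext^i(\kk,\kk)$ lives in degree $-i$. For the two entries $\Ext^4(-,N)$, use also that $N$ is generated in degrees $2,3$ and that $\Ext^4$ is right exact in its second argument.

Since $a\notin\{1,2,3\}$, the three rows with $w=1$ contribute nothing. If also $a\ne0$, then no row contributes. Because $\Ext^i=0$ for $i>4$, the only equation of $X$ is $\xi_1^2=0$. Write $\xi_1=(u,\lambda)$. Up to sign, $\xi_1^2$ is the pullback of $\lambda\in\Ext^4(P,M_2)_0$ along $\phi_u^{\oplus m}\colon Q\to P$. Therefore $X=X'\times H^{1,2}\times H^{1,3}$, where
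\[
X'=\{(u,\lambda)\in U\times\Hom_\kk((V')^m,\kk^r):\lambda\circ\phi_u^{\oplus m}=0\}.
\]

\emph{Step 4: The map to $Y$.} Let $X^\circ$ be the open subscheme where $u\ne0$ and $\lambda$ is surjective. Over $U\setminus\{0\}$, the map $\phi_u$ sends $\kk\oplus\{\text{alternating forms}\}$ onto the subbundle $E$ of $V'$ with fiber $\kk u\oplus u^\perp$. The quotient $V'/E$ has rank $n$. So on $X^\circ$ the map $\lambda$ factors through a surjection $(V'/E)^m\to\mathcal O^r$ of bundles of the same rank, which must be an isomorphism. The remaining equations then say that $\phi_u$ has image in $E$, that is, $b(u,u)=0$ for all $b\in B$. Thus $X^\circ$ is the product of an affine space with the frame bundle of $(V'/E)^m$ over the punctured affine cone of $Y$. It is therefore smooth and surjective over $Y$.

\emph{Step 5: The classes.} Suppose that $a\ne0$. Then $T=H^{1,1}$, so $h*\xi=h_0\xi h_0^{-1}$. The subgroup $\kk^\times\times\kk^\times\times\operatorname{GL}_r(\kk)$ of $\operatorname{Aut}(M)$ acts transitively on the $\kk$-points of each fiber of $X^\circ\to Y$.

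Conversely, let $(u,\lambda)\in X^\circ(\kk)$ and $(u',\lambda')=h*(u,\lambda)$. The automorphism $h_0$ acts on the local cohomology modules $H^0_\fm(M)=Q$ and $H^2_\fm(M)=P(a)$ by scalars $c_0,c_1\neq0$. There are natural isomorphisms $\Ext^2(Q,N)\cong\Hom(Q,H^2_\fm(N))$ and $\Ext^2(N,S(-4))\cong H^2_\fm(N)^*$, so the component $N\to N$ of $h_0$ acts on both groups by $c_1$. Comparing components in $(u',\lambda')h_0=h_0(u,\lambda)$ now gives $c_0u'=c_1u$ and $c_1\lambda'=C\lambda$ for some $r\times r$ matrix $C$. Thus $\kk u'=\kk u$ and $\ker\lambda\subseteq\ker\lambda'$. Using $h_0^{-1}$ gives the reverse inclusion. So $(u',\lambda')$ lies in $X^\circ$, over the same point of $Y$.
\end{proof}

\begin{remark}
Every affine $\kk$-scheme of finite type is open in a projective one, so every singularity of finite type over $\kk$ appears on some $X$, up to smooth factors. The degrees $a=1,2,3$ are excluded because of the first three rows of the table. We do not know whether the theorem holds in these degrees.
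\end{remark}

\subsection{Rigidity and growth}
By \cite[Corollary 1.7]{BV}, the vanishing of $T$ is sufficient for rigidity. We can now say in which degrees it is also necessary.

\begin{corollary}\label{cor:rigid}
Over any field, $\bfF$ is $a$-rigid if and only if $X(\kk)=\{0\}$. If $a=0$ and $\dim T<\infty$, this happens if and only if $T=0$. If $a\ne0$ and $\operatorname{char}\kk\ne2$, there are $a$-rigid modules for which $T$ has any given finite dimension.
\end{corollary}

\begin{proof}
The first claim holds because $O_0=\{0\}$. Suppose that $a=0$ and $T\ne0$, and let $r\ge2$ be maximal with $t_r\ne0$. For $i\ge2r$ we have $o_i=t_i=0$, so $\kappa$ vanishes on $H^{1,r-1}$ and $X(\kk)\ne\{0\}$. For the last claim, apply Theorem \ref{thm:cones} to $A=\kk[z_1,\dots,z_n]/(z_1,\dots,z_n)^2$, and recall that $T$ is the tangent space of $X$ at $0$.
\end{proof}

We finish with the behavior of $\calX^M_a$ as $a$ varies. The freedom to choose $r$ and $s$ in Theorem \ref{thm:main}(2) matters here, because $\gamma_1$ can grow faster than every $t_i$.

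\begin{proof}[Proof of Theorem \ref{thm:growth}]
Only finitely many of the modules $\Ext^i_S(M,M)$ are nonzero, and each is finitely generated. So $T=0$ for $a\gg0$.

Let $Z_i\subseteq\Proj S$ be the closed set where $\pdim M_{\mathfrak p}\ge i$. The support of $\Ext^i_S(M,M)$ in $\Proj S$ is contained in $Z_i$, and it contains $Z_i\setminus Z_{i+1}$ by Nakayama's lemma. If $Z=Z_2$ is empty, then $\Ext^i_S(M,M)$ has finite length for $i\ge2$, so $T=0$ for $a\ll0$ as well.

Otherwise let $\delta=\dim Z\ge0$, and let $r\ge2$ be maximal with $\dim Z_r=\delta$. For $a\ll0$, the numbers $t_i$ with $i\ge2$ and $o_i$ with $i\ge4$ are given by Hilbert polynomials, and so they are polynomials in $|a|$. Each such $t_i$ has degree at most $\delta$, and $t_r$ has degree exactly $\delta$. For $i\ge2r$, the polynomial $o_i$ has degree less than $\delta$, and it is zero if $\delta=0$. The first inequality of Theorem \ref{thm:main}(2) gives $\dim X>0$ for $a\ll0$, so $M$ is not $a$-rigid by Corollary \ref{cor:rigid}. The second inequality with $s=r$, together with Theorem \ref{thm:main}(1), gives
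\[
1+t_r-\sum_{i\ge2r}o_i-\gamma_0\ \le\ \dim\calX^M_a\ \le\ \sum_{i\ge2}t_i .
\]
The number $\gamma_0=\dim_\kk\End(M)_0$ does not depend on $a$. So if $\delta\ge1$, both bounds are polynomials in $|a|$ of degree $\delta$ with positive leading coefficient.
\end{proof}

\begin{thebibliography}{JMS07}

\bibitem[ABI07]{ABI} L.~L. Avramov, R.-O. Buchweitz, and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007).

\bibitem[BE22]{BE} M.~K. Brown and D.~Erman, \emph{Minimal free resolutions of differential modules}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.08471.

\bibitem[Bre74]{Br} S.~Brenner, \emph{Decomposition properties of some small diagrams of modules}, Symposia Mathematica \textbf{13} (1974).

\bibitem[BV23]{BV} M.~Banks and K.~VandeBogert, \emph{Differential modules and deformations of free complexes}, arXiv:2308.01973.

\bibitem[BV24]{BV1} M.~Banks and K.~VandeBogert, \emph{Differential modules with complete intersection homology}, J. Commut. Algebra \textbf{16} (2024), 151--172.

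\bibitem[Hor64]{Ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964).

\bibitem[HS79]{HS} S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979).

\bibitem[Hue99]{Hu} J.~Huebschmann, \emph{Berikashvili's functor $\mathcal D$ and the deformation equation}, arXiv:math/9906032.

\bibitem[JMS07]{JMS} B.~T. Jensen, D.~Madsen, and X.~Su, \emph{Degeneration of A-infinity modules}, arXiv:0705.3948.

\bibitem[Kac82]{Kac} V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra \textbf{78} (1982).

\bibitem[Kur62]{Ku} M.~Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. (2) \textbf{75} (1962).

\bibitem[Rei13]{Re} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013).

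\bibitem[SS12]{SS} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and rational homotopy type}, arXiv:1211.1647.

\bibitem[Vak06]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[Van24]{V} K.~VandeBogert, \emph{Flagged perturbations and anchored resolutions}, arXiv:2408.02749.

\end{thebibliography}

\end{document}
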